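# A short proof of the existence of bounded correctors in almost periodic homogenization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong, Gloria and Kuusi proved that an elliptic operator with almost periodic coefficients has bounded almost periodic correctors if a certain modulus of the coefficients is $O(R^{-1-\delta})$. We give a short proof based on the energy estimate, Bernstein's inequality and the De Giorgi–Nash estimate. It needs no large-scale regularity theory, heat-flow ergodic theorem or multiscale Poincaré inequality. It also shows that integrability of the modulus suffices, and this condition is sharp. One additional lemma, proved here, covers systems.

## 1. Introduction

### Setting

Let $a:\mathbb R^d\to\mathbb R^{d\times d}$ be measurable, not necessarily symmetric, with
$$\xi\cdot a(x)\xi\ge|\xi|^2,\qquad |a(x)\xi|\le\Lambda|\xi|\qquad\text{for all }x,\xi. \tag{1}$$
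Write $L=-\nabla\cdot a\nabla$ and fix a unit vector $e$. A *corrector* is a weak solution $\phi\in H^1_{\rm loc}(\mathbb R^d)$ of
$$-\nabla\cdot a(e+\nabla\phi)=0\quad\text{in }\mathbb R^d .$$

Let $\tau_yf=f(\cdot+y)$ and $\Delta_{yz}=\frac12(\tau_y-\tau_z)$. A bounded, uniformly continuous function $f$ is *almost periodic* if
$$\sup_y\inf_{z\in B_R}\|\Delta_{yz}f\|_\infty\to0\quad\text{as }R\to\infty .$$
This is equivalent to Bohr's definition and is preserved by uniform limits.

Given pairs $(y_1,z_1),(y_2,z_2),\dots$ and a finite set $I$ of indices, put
$$\Delta_I=\prod_{i\in I}\Delta_{y_iz_i},\qquad G_I=\max_\pi\prod_{J\in\pi}\|\Delta_Ja\|_\infty .$$
Here $\pi$ runs over the partitions of $I$ into nonempty sets, $\Delta_\emptyset$ is the identity, and $G_\emptyset=1$. The moduli of [AGK] are
$$\rho_k(R)=\sup_{y_1}\inf_{z_1\in B_R}\cdots\sup_{y_k}\inf_{z_k\in B_R}G_{\{1,\dots,k\}},\qquad \rho_*(R)=\inf_{1\le k\le R}C_*^k\,k!\,\rho_k(R/k).$$
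In [AGK], $C_*$ is a large constant determined by the proof. We need only $C_*\ge4$. Their constant satisfies this, since it contains a factor $2$ from counting terms and a factor at least $2$ from the induction on differences.

### Known results

Kozlov [K] obtained bounded correctors for smooth quasiperiodic coefficients with Diophantine frequencies. The following theorem extends this beyond the quasiperiodic class.

**Theorem A** (Armstrong–Gloria–Kuusi [AGK, Theorem 1.1]). *Let $K\ge1$, $\gamma\in(0,1]$, $\delta>0$ and $\kappa>5/2$. Assume (1),*
$$|a(x)-a(y)|\le K|x-y|^\gamma, \tag{2}$$
*and, for $R>1$,*
$$\rho_*(R)\le KR^{-1-\delta},\qquad \rho_1(R)\le K(\log R)^{-\kappa}.$$
*Then there is an almost periodic corrector $\phi\in W^{1,\infty}(\mathbb R^d)$ with $\|\phi\|_\infty\le C(d,\Lambda,K,\gamma,\delta,\kappa)$.*

The authors remark that their argument also applies to systems. It uses the large-scale Lipschitz and $W^{1,p}$ estimates of Armstrong and Shen [AS], which build on [S1]. These are combined with a quantitative ergodic theorem for the heat flow and a multiscale Poincaré inequality. The resulting bounds lose a small power of the scale, which a second argument recovers.

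Shen and Zhuge [SZ] replaced the estimates of [AS] by large-scale Hölder estimates, obtained from a homogenization compactness theorem. They kept and extended the ergodic argument of [AGK]. They obtain correctors in uniformly local $L^2$ when, for one fixed $k$, a variant of $\rho_k$ is $O(R^{-1-\delta})$. Their variant uses averaged $L^p$ norms and allows Weyl almost periodic coefficients, a class we do not treat.

For quasiperiodic coefficients, Niu, Wang, Xu and Zhuge [NWXZ] recently found sharp corrector bounds. They use uniform $W^{1,p}$ estimates and Littlewood–Paley decompositions on a finite-dimensional torus. Thus [AGK], [SZ] and [NWXZ] all rest on a large-scale regularity theory.

### What is new

We use the modulus
$$\rho(R)=\inf_{k\ge1}4^k\,k!\,\rho_k(R),\qquad R>0 .$$
It is nonincreasing, it is at most $4\Lambda$, and $\rho(R)\le\rho_*(R)$ for $R\ge1$.

**Theorem 1.** *Assume (1) and $\int_0^\infty\rho(R)\,dR\le D$, where $0<D<\infty$.*

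1. *There is an almost periodic corrector with $\|\phi\|_\infty\le C(d,\Lambda)\,D$.*
2. *If (2) also holds, then $\|\nabla\phi\|_\infty\le C(d,\Lambda,K,\gamma)(1+D)$.*
3. *For a system of $N$ equations satisfying the same hypotheses and (2), there is an almost periodic corrector with $\|\phi\|_{W^{1,\infty}}\le C(d,N,\Lambda,K,\gamma,D)$.*

Theorem A follows by taking $D=4\Lambda+K/\delta$. Its hypothesis on $\rho_1$ is not needed. For a single equation, (2) is needed only for the gradient bound. Section 5 shows that the integral condition is sharp.

The main contribution is the proof in Section 3. We estimate the approximate corrector $\phi_T$ only at scales comparable to $T$, where the energy estimate is enough. It controls the low frequencies of $\phi_T-\phi_{T/2}$. The De Giorgi–Nash estimate lets us absorb the high frequencies. Together they give
$$\|\phi_T-\phi_{T/2}\|_\infty\le\tfrac23\|\phi_{T/2}-\phi_{T/4}\|_\infty+CT\rho(\theta T)$$
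for a fixed $\theta>0$, and we sum this over dyadic $T$.

### Borrowed ideas

The difference calculus of Lemma 3 and the use of dyadic increments come from [AGK]. Bounds on a mean-zero function by its differences and its gradient appear in [AGK] and [SZ]; we apply such a bound to band-limited functions, for which the gradient term can be absorbed. Frequency localization is also used, on the torus, in [NWXZ]. The function $w$ in Step 4 comes from Richardson extrapolation, which was applied to correctors in [GH]. Section 4 combines the compactness scheme of Avellaneda and Lin [AL] with the iteration of Caccioppoli's inequality on differences of solutions, known in the periodic case [MS, S2].

## 2. Preliminaries

We write $\|f\|_{\underline L^2(B)}=(|B|^{-1}\int_B|f|^2)^{1/2}$. The Hölder seminorm on $\mathbb R^d$ is $[f]_\alpha$, and that on $B$ is $[f]_{\alpha,B}$. We use two textbook interior estimates, for balls with any center.

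**De Giorgi–Nash** [GT, Theorem 8.24]. There are $\alpha\in(0,1)$ and $C$, depending only on $d$ and $\Lambda$, with the following property. If $0\le\lambda\le r^{-2}$ and $u\in H^1(B_r)$ solves the scalar equation $\lambda u+Lu=g+\nabla\cdot F$, then
$$\|u\|_{L^\infty(B_{r/2})}+r^\alpha[u]_{\alpha,B_{r/2}}\le C\big(\|u\|_{\underline L^2(B_r)}+r^2\|g\|_\infty+r\|F\|_\infty\big). \tag{3}$$

**Schauder** [GT, §8.11], [G, Chapter III]. Assume (1) and (2), for an equation or a system. Then (3) holds with $\alpha=\frac12$ for $r\le r_0$, with $C=C(d,N,\Lambda,K,\gamma,r_0)$. Moreover, if $Lu=0$ in $B_1$, then
$$\|\nabla u\|_{L^\infty(B_{1/2})}\le C(d,N,\Lambda,K,\gamma)\,\|u\|_{L^2(B_1)}. \tag{4}$$

We also note that the hypothesis of Theorem 1 forces $\rho_1\to0$. The partition into singletons gives $\rho_k\ge\rho_1^k$. Since $k!\,t^k\ge\exp(-1/t)$ for $t>0$, we get $\exp(-1/(4\rho_1(R)))\le\rho(R)\le D/R$. Hence
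$$\rho_1(R)\le\frac1{4\log(R/D)}\qquad\text{for }R>D. \tag{5}$$

## 3. Proof of Theorem 1 for a single equation

In this section $C$ depends only on $d$ and $\Lambda$. The explicit fractions in Steps 1–3 serve only to produce the number $4$ in the definition of $\rho$.

### Step 1. The energy estimate

For $T>0$, let $\mu_T$ be the probability density proportional to $\exp(-|x|/(4\Lambda T))$. Define the translation-invariant norm
$$\|f\|_T=\sup_y\Big(\int|\tau_yf|^2\mu_T\Big)^{1/2}.$$
Since $\mu_T\ge C^{-1}T^{-d}$ on $B_T$,
$$\sup_x\|f\|_{\underline L^2(B_r(x))}\le C(T/r)^{d/2}\|f\|_T\qquad\text{for }0<r\le T. \tag{6}$$

**Lemma 2.** *If $\|F\|_T<\infty$, the equation $T^{-2}u+Lu=\nabla\cdot F$ has a solution with $\|u\|_T+\|\nabla u\|_T<\infty$. Every such solution satisfies*
$$\max\{T^{-1}\|u\|_T,\ \|\nabla u\|_T\}\le\tfrac65\|F\|_T .$$

*Proof.* Let $\mu$ be a translate of $\mu_T$, so that $|\nabla\mu|\le\mu/(4\Lambda T)$. Put $X^2=T^{-2}\int|u|^2\mu$ and $Y^2=\int|\nabla u|^2\mu$. Test the equation with $u\mu$, which is justified by a cutoff and dominated convergence. This gives
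$$X^2+Y^2\le\tfrac14XY+\|F\|_T\big(Y+\tfrac14X\big).$$
Hence $\frac78(X^2+Y^2)^{1/2}\le\frac{\sqrt{17}}4\|F\|_T$, which implies the estimate.

For existence, solve the equation with $F\mathbf 1_{B_n}$ in place of $F$ in $H^1(\mathbb R^d)$ by the Lax–Milgram theorem. Apply the estimate and take a weak limit in $H^1_{\rm loc}$. ∎

The *approximate corrector* $\phi_T$ is the solution for $F=ae$. Writing $P=e+\nabla\phi_T$, we have
$$T^{-2}\phi_T=\nabla\cdot(aP). \tag{7}$$

### Step 2. Differences of the approximate corrector

**Lemma 3.** *If $|I|=k\ge0$, then*
$$\max\{T^{-1}\|\Delta_I\phi_T\|_T,\ \|\Delta_IP\|_T\}\le3\Lambda\,(5/3)^k\,k!\,G_I .$$

*Proof.* The case $k=0$ follows from Lemma 2. Let $k\ge1$ and argue by induction. Iterating the product rule $\Delta_{yz}(fg)=(\Delta_{yz}f)\,\tau_yg+(\tau_zf)\,\Delta_{yz}g$ gives
$$\Delta_I(aP)=\sum_{J\subseteq I}(\tau_{z_J}\Delta_{I\setminus J}a)\,(\tau_{y_{I\setminus J}}\Delta_JP),$$
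where $z_J=\sum_{i\in J}z_i$, and similarly for $y$.

Put $u=\Delta_I\phi_T$, so that $\nabla u=\Delta_IP$. The term with $J=I$ is $(\tau_{z_I}a)\nabla u$. Let $F$ be the sum of the other terms. By (7),
$$T^{-2}u-\nabla\cdot\big((\tau_{z_I}a)\nabla u\big)=\nabla\cdot F .$$
Apply Lemma 2 to the coefficients $\tau_{z_I}a$, and use the induction hypothesis together with $\|\Delta_{I\setminus J}a\|_\infty G_J\le G_I$. The quantity to be estimated is at most
$$\frac65\cdot3\Lambda\,G_I\sum_{j=0}^{k-1}\binom kj\Big(\frac53\Big)^jj!\;=\;3\Lambda\Big(\frac53\Big)^kk!\,G_I\cdot\frac65\sum_{i=1}^k\frac{(3/5)^i}{i!}.$$
This completes the induction, because $\frac65(\exp(3/5)-1)<1$. ∎

### Step 3. Low frequencies

Fix real Schwartz functions $\eta$ and $\chi$ with
$$\int\eta=1,\qquad\chi*\eta=\eta,\qquad\|\nabla\chi\|_{L^1}\le\tfrac16 .$$
To find them, choose real even $\hat\eta,\hat\chi\in C_c^\infty$ with $\hat\eta(0)=1$ and $\hat\chi=1$ on the support of $\hat\eta$, and then dilate both. Write $\eta_R=R^{-d}\eta(\cdot/R)$, and likewise $\chi_R$.

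**Lemma 4.** *For $0<R\le T$, we have $\|\eta_R*\phi_T\|_\infty\le C(T/R)^{d/2}\,T\rho(R)$.*

*Proof.* By (6) and the rapid decay of $\eta$,
$$\|\eta_R*f\|_\infty\le C(T/R)^{d/2}\|f\|_T. \tag{8}$$
Let $\mathcal B$ be the space of functions $g=\nabla\cdot(\eta_R*F)$ with $\|F\|_T<\infty$. It is translation invariant, and its elements are smooth and bounded. Each $g\in\mathcal B$ has two properties.

- It is the divergence of a bounded field, so its averages over large balls tend to $0$. Averaging $g(x)-g(x+y)$ in $y$ gives $\|g\|_\infty\le\sup_y\|\tau_yg-g\|_\infty$.
- It satisfies $g=\chi_R*g$, which gives Bernstein's inequality $R\|\nabla g\|_\infty\le\frac16\|g\|_\infty$. Thus $\|\tau_zg-g\|_\infty\le\frac16\|g\|_\infty$ for $z\in B_R$.

Since $\tau_yg-g=2\Delta_{yz}g+(\tau_zg-g)$, these properties imply
$$\|g\|_\infty\le\tfrac{12}5\,\sup_y\inf_{z\in B_R}\|\Delta_{yz}g\|_\infty .$$
The function $\Delta_{yz}g$ is again in $\mathcal B$, so we can iterate. For every $k\ge1$,
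$$\|g\|_\infty\le\Big(\frac{12}5\Big)^k\sup_{y_1}\inf_{z_1\in B_R}\cdots\sup_{y_k}\inf_{z_k\in B_R}\|\Delta_{\{1,\dots,k\}}g\|_\infty .$$
By (7), we may take $g=\eta_R*\phi_T$. Differences commute with convolution, so (8) and Lemma 3 bound the right side by $C(T/R)^{d/2}\,T\,4^kk!\,\rho_k(R)$. Take the infimum over $k$. ∎

### Step 4. The recursion

From now on we use only the following two consequences of (3).

**(R1)** Each $\phi_T$ is bounded and has $[\phi_T]_\alpha<\infty$. Moreover, $\|\phi_T\|_\infty\le CT$ for $T\le1$.

**(R2)** If $w\in H^1_{\rm loc}(\mathbb R^d)$ and both $w$ and $Lw$ are bounded, then for every $T>0$,
$$T^\alpha[w]_\alpha\le C\big(\|w\|_\infty+T^2\|Lw\|_\infty\big).$$

Both follow from (3) on balls of radius $T$, with the supremum norm controlling pairs of points at distance at least $T/2$. For (R1) we also use (6) and $\|\phi_T\|_T\le CT$.

Set
$$\psi_T=\phi_T-\phi_{T/2},\qquad m(T)=\|\psi_T\|_\infty,\qquad w=\psi_T-\tfrac14\psi_{T/2}.$$
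By (7), $T^2L\psi_T=4\phi_{T/2}-\phi_T$. Subtracting the same identity with $T/2$ in place of $T$ gives
$$T^2Lw=4\psi_{T/2}-\psi_T .$$
The point of this choice of $w$ is that the right side contains only increments.

Let $0<\theta\le\frac14$. By (R2),
$$\|w-\eta_{\theta T}*w\|_\infty\le C(\theta T)^\alpha[w]_\alpha\le C\theta^\alpha\big(m(T)+m(T/2)\big).$$
Fix $\theta$, independently of $T$, so that $C\theta^\alpha\le\frac14$. Since $w=\phi_T-\frac54\phi_{T/2}+\frac14\phi_{T/4}$, Lemma 4 gives
$$\|\eta_{\theta T}*w\|_\infty\le CT\rho(\theta T).$$
Insert these two bounds into $m(T)\le\frac14m(T/2)+\|w\|_\infty$ and rearrange:
$$m(T)\le\tfrac23\,m(T/2)+CT\rho(\theta T)\qquad\text{for all }T>0. \tag{9}$$

By (R1), the sum $S(T)=\sum_{j\ge0}m(2^{-j}T)$ is finite and $\phi_T=\sum_{j\ge0}\psi_{2^{-j}T}$. Since $\rho$ is nonincreasing, $t\rho(\theta t)\le\frac2\theta\int_{\theta t/2}^{\theta t}\rho$. Summing (9) over the scales $2^{-j}T$ therefore gives $S(T)\le\frac23S(T)+C\int_0^T\rho$. Hence
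$$\|\phi_T\|_\infty\le S(T)\le C\int_0^T\rho(R)\,dR\le CD .$$
In particular $\sum_{n\in\mathbb Z}m(2^n)\le CD$. So $\phi_{2^n}$ converges uniformly, as $n\to\infty$, to a function $\phi$ with $\|\phi\|_\infty\le CD$.

### Step 5. Conclusion

By Caccioppoli's inequality, the sequence $\phi_{2^n}$ is bounded in $H^1_{\rm loc}$. Passing to the limit in (7) shows that $\phi$ is a corrector.

To prove that $\phi$ is almost periodic, it suffices to prove that each $\phi_T$ is. Compare $\Delta_{yz}\phi_T$ with its averages over balls of radius $r\le T$. By (6) and Lemma 3 with $k=1$,
$$\sup_y\inf_{z\in B_R}\|\Delta_{yz}\phi_T\|_\infty\le r^\alpha[\phi_T]_\alpha+C(T/r)^{d/2}\,T\rho_1(R).$$
Let $R\to\infty$, using (5), and then let $r\to0$. This proves part 1.

For part 2, apply (4) to $x\mapsto e\cdot(x-x_0)+\phi(x)$ on each ball $B_1(x_0)$. ∎

The proof of Theorem A is now complete.

## 4. Systems

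Let the unknown take values in $\mathbb R^N$. Let $a(x)$ be a linear map on $\mathbb R^{N\times d}$ satisfying (1) and (2), and let $e\in\mathbb R^{N\times d}$ have norm $1$. Constants may now depend on $d,N,\Lambda,K,\gamma,D$.

Steps 1–3 are unchanged. Steps 4 and 5 are unchanged once (R1) and (R2) are known, and we prove these with $\alpha=\frac12$. Property (R1) follows from (6) and the Schauder version of (3) on balls of radius $\min\{T,1\}$. For (R2) we need one lemma. Write
$$\Omega(u,r)=\inf_{c\in\mathbb R^N}\|u-c\|_{\underline L^2(B_r)} .$$

**Lemma 5.** *There are $\sigma\in(0,\frac14]$ and $r_0\ge1$, depending only on $d,N,\Lambda,D$, with the following property. If $a$ satisfies (1) and (5), $r\ge r_0$, and $u\in H^1(B_r)$ has $Lu$ bounded, then*
$$\Omega(u,\sigma r)\le\sigma^{1/2}\,\Omega(u,r)+r_0\,r^2\|Lu\|_{L^\infty(B_r)} .$$

*Proof.* We fix $\sigma=\sigma(d,N,\Lambda)$ at the end. Suppose that for each $n$ the assertion with $r_0=n$ fails, for some coefficients $a_n$ and some radius $r_n\ge n$. Put $b_n=a_n(r_n\,\cdot)$ and $L_n=-\nabla\cdot b_n\nabla$. After rescaling, subtracting a constant and normalizing, we obtain $u_n\in H^1(B_1)$ with
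$$\|u_n\|_{\underline L^2(B_1)}=1,\qquad \Omega(u_n,\sigma)>\sigma^{1/2}+n\|L_nu_n\|_{L^\infty(B_1)}. \tag{10}$$
Since $\Omega(u_n,\sigma)\le\sigma^{-d/2}$, we have $L_nu_n\to0$ uniformly. By Caccioppoli's inequality, a subsequence of $u_n$ converges to some $u$, weakly in $H^1(B_{7/8})$ and strongly in $L^2(B_{7/8})$.

For each $h\in\mathbb R^d$, (5) provides $z_n\in B_{\sqrt{r_n}}$ with $\|\tau_{r_nh}a_n-\tau_{z_n}a_n\|_\infty\to0$. The vectors $h_n=h-z_n/r_n$ then satisfy
$$h_n\to h,\qquad\|\tau_{h_n}b_n-b_n\|_\infty\to0 .$$
If $|h|<\frac18$, then $\tau_{h_n}u_n\to\tau_hu$ weakly in $H^1(B_{3/4})$ and strongly in $L^2(B_{3/4})$. Moreover,
$$L_n\tau_{h_n}u_n=\tau_{h_n}L_nu_n+\nabla\cdot\big((\tau_{h_n}b_n-b_n)\nabla\tau_{h_n}u_n\big)\to0\quad\text{in }H^{-1}(B_{3/4}).$$

Let $v$ be a finite linear combination of translates $\tau_hu$ with $|h|<\frac18$. Apply Caccioppoli's inequality for $L_n$ to the corresponding combination of the functions $\tau_{h_n}u_n$, and let $n\to\infty$. By weak lower semicontinuity,
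$$\|\nabla v\|_{L^2(B_s)}\le\frac{C(\Lambda)}{t-s}\|v\|_{L^2(B_t)}\qquad\text{for }0<s<t<\tfrac34 .$$
Take for $v$ the $j$-fold difference quotients of $u$ and let the step tend to $0$. Induction on $j$ shows that $u\in H^{j+1}_{\rm loc}(B_{3/4})$ for every $j$, with
$$\|\nabla^{j+1}u\|_{L^2(B_s)}\le\frac{C(\Lambda)}{t-s}\|\nabla^ju\|_{L^2(B_t)} .$$
Sobolev embedding now gives $|\nabla u|\le C_1$ on $B_{1/2}$, where $C_1=C_1(d,N,\Lambda)\ge1$ does not depend on $\sigma$. By (10),
$$\sigma^{1/2}\le\Omega(u,\sigma)\le C_1\sigma .$$
This is a contradiction for $\sigma=(2C_1)^{-2}$. ∎

*Proof of (R2).* Put $M=\|w\|_\infty+T^2\|Lw\|_\infty$ and $\Phi(r)=(T/r)^{1/2}\,\Omega(w,r)$. Clearly $\Phi(r)\le M$ for $r\ge T$. Lemma 5 gives
$$\Phi(\sigma r)\le\Phi(r)+C(r/T)^{3/2}M\qquad\text{for }r\ge r_0 .$$
Let $r_1$ be the first of the radii $T,\sigma T,\sigma^2T,\dots$ that is smaller than $r_0$. Summing a geometric series gives $\Phi\le CM$ at these radii, down to $r_1$. Since $\Omega(w,r)\le(r'/r)^{d/2}\,\Omega(w,r')$ for $r\le r'$, we get $\Phi(r)\le CM$ for all $r\ge r_1/2$.

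For $r<r_1/2$, apply the Schauder version of (3) to $w-c$ on $B_{r_1}$. It gives $\Phi(r)\le C(\Phi(r_1)+M)\le CM$.

The hypotheses on $a$ are translation invariant, so the same bounds hold for balls with any center. Campanato's characterization of Hölder continuity [G, Chapter III] gives $T^{1/2}[w]_{1/2}\le CM$. This proves (R2), and with it part 3 of Theorem 1. ∎

## 5. The integral condition is sharp

The authors of [AGK] expected that $\rho_*(R)=O(1/R)$ does not guarantee a bounded corrector. Since $\rho_*\le C_*\rho_1$ and $\rho\le4\rho_1$, the following elementary example shows that no nonintegrable rate does. For sharp thresholds within the Diophantine quasiperiodic class, see [NWXZ].

**Proposition 6.** *Let $\omega:[1,\infty)\to(0,1]$ decrease to $0$, with $\int_1^\infty\omega=\infty$. There is a Lipschitz almost periodic function $a:\mathbb R\to[1,3]$ that satisfies $\rho_1\le3\omega$ on $[1,\infty)$ and has no bounded corrector.*

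*Proof.* Set
$$c_n=\omega(2^n)-\omega(2^{n+1}),\qquad b(x)=\sum_{n\ge0}c_n\sin(2\pi2^{-n}x),\qquad a=\frac3{2+b}.$$
Then $|b|\le1$ and $b$ is Lipschitz. Let $2^n\le R<2^{n+1}$. Given $y$, choose $z\in B_R$ with $y-z\in2^n\mathbb Z$. The terms of index at most $n$ cancel in $\Delta_{yz}b$, so
$$\|\Delta_{yz}a\|_\infty\le3\|\Delta_{yz}b\|_\infty\le3\sum_{j>n}c_j\le3\omega(R).$$

Suppose that $\phi$ is a bounded corrector for $e=1$. Then $a(1+\phi')$ is constant. Since $\phi'$ and $b$ have mean zero, this forces $\phi'=b/2$. Thus
$$\phi(x)-\phi(0)=\frac1{4\pi}\sum_{n\ge0}2^nc_n\big(1-\cos(2\pi2^{-n}x)\big).$$
All terms are nonnegative. Taking mean values of the partial sums therefore shows that $\sum_n2^nc_n<\infty$. But
$$2\sum_{j\ge0}2^jc_j\ge\sum_{n\ge0}2^n\omega(2^n)\ge\int_1^\infty\omega=\infty ,$$
a contradiction. ∎

## References

[AGK] S. Armstrong, A. Gloria, T. Kuusi, *Bounded correctors in almost periodic homogenization*, Arch. Ration. Mech. Anal. 222 (2016), 393–426; arXiv:1509.08390.

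[AL] M. Avellaneda, F.-H. Lin, *Compactness methods in the theory of homogenization*, Comm. Pure Appl. Math. 40 (1987), 803–847.

[AS] S. Armstrong, Z. Shen, *Lipschitz estimates in almost-periodic homogenization*, Comm. Pure Appl. Math. 69 (2016), 1882–1923; arXiv:1409.2094.

[G] M. Giaquinta, *Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems*, Princeton University Press, 1983.

[GH] A. Gloria, Z. Habibi, *Reduction of the resonance error in numerical homogenization II: correctors and extrapolation*, Found. Comput. Math. 16 (2016), 217–296; arXiv:1409.1155.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[K] S. M. Kozlov, *Averaging differential operators with almost periodic, rapidly oscillating coefficients*, Math. USSR-Sb. 35 (1979), 481–498.

[MS] J. Moser, M. Struwe, *On a Liouville-type theorem for linear and nonlinear elliptic differential equations on a torus*, Bol. Soc. Brasil. Mat. 23 (1992), 1–20.

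[NWXZ] W. Niu, Y. Wang, Y. Xu, J. Zhuge, *Quantitative estimates in quasiperiodic elliptic homogenization with arbitrary frequencies*, arXiv:2611.39294.

[S1] Z. Shen, *Convergence rates and Hölder estimates in almost-periodic homogenization of elliptic systems*, Anal. PDE 8 (2015), 1565–1601; arXiv:1404.5846.

[S2] Z. Shen, *Large-scale Lipschitz estimates for elliptic systems with periodic high-contrast coefficients*, arXiv:2008.04366.

[SZ] Z. Shen, J. Zhuge, *Approximate correctors and convergence rates in almost-periodic homogenization*, J. Math. Pures Appl. 110 (2018), 187–238; arXiv:1603.03139.
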